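\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\weakto}{\rightharpoonup}
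\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Bound states by iteration]{Bound states by iteration for the Schr\"odinger equation with mixed-type nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and multiplicity theorems of Bieganowski and Mederski for
$$
-\Delta u+V(x)u=g(x,u),\quad x\in\R^N.
$$
Here $V$ is periodic, $0\notin\sigma(-\Delta+V)$, and $g$ is superlinear on a periodic set of positive measure and linear for large $|u|$ elsewhere. We iterate one energy-decreasing map on the boundary of the basin of attraction of $0$. This produces a solution below the minimax levels and, for odd $g$, infinitely many geometrically distinct solutions. No flow, deformation lemma, minimax theorem or index theory is used.

\medskip
\noindent\textbf{Keywords:} nonlinear Schr\"odinger equation, strongly indefinite functional, Cerami sequences, basin of attraction, multiplicity of solutions.

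\noindent\textbf{AMS Subject Classification:} 35Q55, 35A15, 35J20, 58E05
\end{abstract}

\section{Introduction}

Standing waves in a periodic optical medium are described by the equation
\begin{equation}\label{eq}
-\Delta u+V(x)u=g(x,u),\quad u\in H^1(\R^N),
\end{equation}
see \cite{Pankov}. In a composite, the response $g$ may be of Kerr type in one material and may saturate in another. Bieganowski and Mederski \cite{BM} modelled this by the following hypotheses.
\begin{enumerate}
\item[(V)] $V\in L^\infty(\R^N)$ is $\Z^N$-periodic and $0\notin\sigma(-\Delta+V)$.
\end{enumerate}
The Carath\'eodory function $g:\R^N\times\R\to\R$ is $\Z^N$-periodic in $x$, and $G(x,s):=\int_0^sg(x,\tau)\,d\tau$.
\begin{enumerate}
\item[(G1)] $g(x,s)=o(s)$ as $s\to0$, uniformly in $x$.
\item[(G2)] $|g(x,s)|\le C(1+|s|^{p-1})$ for some $C>0$ and $2<p<2^*$, where $2^*:=2N/(N-2)_+$.
\item[(G3)] $G(x,s)/s^2\to\infty$ as $|s|\to\infty$, uniformly for $x$ in a closed, $\Z^N$-periodic set $K$ of positive measure.
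\item[(G4)] For a.e.\ $x$, the map $s\mapsto g(x,s)/|s|$ is nondecreasing on $(-\infty,0)$ and on $(0,\infty)$.
\item[(G5)] There are $a>0$ and a $\Z^N$-periodic $\Theta\in L^\infty(\R^N\setminus K)$ such that $g(x,s)=\Theta(x)s$ for $|s|\ge a$ and a.e.\ $x\notin K$.
\end{enumerate}
Weak solutions of \eqref{eq} are the critical points of
$$
\cJ(u):=\frac12\int_{\R^N}|\nabla u|^2+V(x)u^2\,dx-\int_{\R^N}G(x,u)\,dx
$$
on $X:=H^1(\R^N)$. Let $X=X^+\oplus X^-$ be the splitting given by the positive and the negative spectrum of $-\Delta+V$, and put
$$
\cM:=\{u\in X:\ \cJ'(u)|_{X^-}=0\},\qquad \cN:=\{u\in\cM\setminus X^-:\ \cJ'(u)(u)=0\}.
$$
Thus $\cN$ is the Nehari--Pankov set. The mountain pass level is
\begin{equation}\label{cm}
c_\cM:=\inf\Big\{\max_{t\in[0,1]}\cJ(\gamma(t)):\ \gamma\in\cC([0,1],\cM),\ \gamma(0)=0,\ \cJ(\gamma(1))<0\Big\},
\end{equation}
and the linking level $c_\cP$ is defined in \eqref{cp}. Both infima are taken over classes containing those of \cite{BM}, so they do not exceed the levels used there.

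We prove the two main theorems of \cite{BM}.

\begin{Th}\label{Th:Existence}
Under (V) and (G1)--(G5), equation \eqref{eq} has a solution $u\ne0$ with
$$
0<\inf_\cN\cJ\le\cJ(u)\le\min\{c_\cM,c_\cP\}.
$$
\end{Th}

\begin{Th}\label{Th:Multi}
Suppose in addition that $g$ is odd in its second variable. Then \eqref{eq} has infinitely many pairs $\pm u_n$ of geometrically distinct solutions, that is, the orbits $\{u_n(\cdot+y):y\in\Z^N\}$ are pairwise disjoint.
\end{Th}

In fact $\cJ(u)=\inf_\cN\cJ$ in Theorem \ref{Th:Existence}, see Proposition \ref{Prop:ground}. In \cite{BM} this is shown for $K=\R^N$. The proofs in \cite{BM} use a further hypothesis (G6), namely that $0$ is not a Dirichlet eigenvalue of $-\Delta+V-\Theta$ on $\R^N\setminus K$. They also use a subspace of $X^+$ made of functions supported in the interior of $K$. We need neither, and $K$ may have empty interior.

For $K=\R^N$, Szulkin and Weth \cite{SW} obtained both results under strict monotonicity in (G4). Under (G4) itself, ground states were found in \cite{Liu,Me} by linking, and multiplicity was proved in \cite{PKS} by nonsmooth analysis. For related results on nonlinearities which are super-quadratic only on a domain, see \cite{TCLY}. The closest work is \cite{BM}, which builds on \cite{MSS} and combines a pseudo-gradient flow, a deformation argument and Benci's pseudoindex. The later multiplicity theory of \cite{BBS}, surveyed in \cite{B26}, uses these tools together with profile decompositions.

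Our proof rests on convexity. After maximizing $\cJ$ along $X^-$, as in \cite{BaMe,MSS,BM}, one is left with a functional $\tJ$ on $X^+$ equal to $\frac12\|u\|^2$ minus a convex function. The gradient $T$ of that convex function satisfies
$$
\tJ(Tu)\le\tJ(u)-\tfrac12\|Tu-u\|^2 .
$$
Let $\cB$ be the boundary of the set of points whose iterates under $T$ tend to $0$. Every trajectory in $\cB$ has square-summable steps, and this alone yields a Cerami subsequence. Existence follows. If there are only finitely many orbits of solutions, every trajectory in $\cB$ converges. Sorting the points of $\cB$ by their limits then gives an odd map which contradicts the Borsuk--Ulam theorem.

Several ingredients are known. The iteration is the DC algorithm, or concave--convex procedure, of optimization \cite{PL,YR}. The boundary of a basin of attraction has been used for descending and parabolic flows, for instance in \cite{LS}, and together with the genus in \cite{WW,Ianni}. Condition (T5) below and its use in proving convergence of trajectories adapt \cite[Lemmas 2.14 and 2.15]{SW}, see also \cite{BD,BM}. Inequalities like \eqref{eq:WH} appear as hypotheses in \cite{DL}. Here \eqref{eq:WH} is derived from (G1), (G2) and (G4).

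Section \ref{sec:abstract} contains the abstract argument. Its hypotheses are checked in Sections \ref{sec:setting}--\ref{sec:proofs}, and the theorems are proved in Section \ref{sec:proofs}. Appendix \ref{sec:app} only compares the energy of the solution already found with $c_\cP$ and with $\inf_\cN\cJ$.

\section{Critical point theory}\label{sec:abstract}

Let $Y$ be a real Hilbert space, and let $\tJ:Y\to\R$ and $T:Y\to Y$ be continuous, with $\tJ(0)=0$. One should think of $u-Tu$ as the gradient of $\tJ$. Accordingly we put $\cK:=\{u\in Y:Tu=u\}$, and we call $(u_n)$ a \emph{Cerami sequence} if $(\tJ(u_n))$ is bounded and $(1+\|u_n\|)\|Tu_n-u_n\|\to0$. Throughout this section we assume the following.
\begin{enumerate}
\item[(T1)] $\tJ(Tu)\le\tJ(u)-\frac12\|Tu-u\|^2$ for all $u\in Y$.
\item[(T2)] There is $r>0$ such that $\|Tu\|\le\frac12\|u\|$ for $\|u\|\le r$.
\item[(T3)] For each $k\ge1$ there is a $k$-dimensional subspace $\cQ_k$ such that $\tJ(u)\to-\infty$ as $\|u\|\to\infty$, $u\in\cQ_k$.
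\item[(T4)] Cerami sequences are bounded.
\item[(T5)] Let $(u_n)$, $(v_n)$ be bounded, $Tu_n-u_n\to0$, $Tv_n-v_n\to0$ and $\inf_n\|u_n-v_n\|>0$. Then there are $u\ne v$ in $\cK$ with
$$
\|u-v\|\le\limsup_{n\to\infty}\|u_n-v_n\|,\qquad \tJ(u)\le\limsup_{n\to\infty}\tJ(u_n),
$$
and $v=0$ if all $v_n$ are zero.
\end{enumerate}
Define
$$
\cA:=\{u\in Y:\ T^nu\to0\},\qquad \cB:=\partial\cA,\qquad c:=\inf_\cB\tJ.
$$

\begin{Lem}\label{Lem:basin}
(i) $\cA$ is open and contains $\overline B(0,r)$, and $T(\cB)\subset\cB\neq\emptyset$.\\
(ii) $\tJ(u)\ge\frac12\|Tu-u\|^2$ for $u\in\overline\cA$.\\
(iii) If $u\in\cB$, then $T^{n+1}u-T^nu\to0$ and $(T^nu)$ has a Cerami subsequence.
\end{Lem}

\begin{proof}
By (T2), $\cA$ contains $\overline B(0,r)$ and is the union of the open sets $T^{-n}(B(0,r))$. Since $u\in\cA$ if and only if $Tu\in\cA$, the map $T$ preserves both $\overline\cA$ and $Y\setminus\cA$. Hence it preserves $\cB$. For $u\in\cA$, (T1) gives $\tJ(Tu)\ge\lim_n\tJ(T^nu)=0$. This proves (ii) on $\cA$, and by continuity on $\overline\cA$. Now (T3) shows that $\cA\ne Y$, so $\cB\ne\emptyset$.

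Let $u\in\cB$ and $d_n:=\|T^{n+1}u-T^nu\|$. Then $0\le\tJ(T^nu)\le\tJ(u)$ and $\sum_nd_n^2\le2\tJ(u)$. By the Cauchy--Schwarz inequality, $1+\|T^nu\|\le C\sqrt n$ for $n\ge1$. If we had $(1+\|T^nu\|)d_n\ge\eps>0$ for all large $n$, then $d_n^2\ge\eps^2/(C^2n)$ would not be summable. This proves (iii).
\end{proof}

\begin{Th}\label{Th:abs1}
There is $u\in\cK\setminus\{0\}$ with $\tJ(u)\le c$.
\end{Th}

\begin{proof}
Take $u_n\in\cB$ with $\tJ(u_n)\to c$. Iteration stays in $\cB$ and does not increase $\tJ$. By Lemma \ref{Lem:basin}(iii) we may therefore replace each $u_n$ by one of its iterates and assume that $(1+\|u_n\|)\|Tu_n-u_n\|<1/n$. Then $(u_n)$ is bounded by (T4), and $\|u_n\|\ge r$. Apply (T5) with $v_n=0$.
\end{proof}

\begin{Th}\label{Th:abs2}
Suppose that $\tJ$ is even, $T$ is odd and
$$
\kappa:=\inf\{\|u-v\|:\ u,v\in\cK,\ u\ne v\}>0.
$$
Then $\tJ$ takes infinitely many values on $\cK$.
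\end{Th}

\begin{proof}
\emph{Step 1. For $R>0$ and $0<\eps<\kappa$ there is $\delta>0$ such that}
\begin{equation}\label{eq:trap}
\|u\|\le R,\quad \sup_{j\ge0}\|T^{j+1}u-T^ju\|\le\delta\quad\Longrightarrow\quad\sup_{j\ge0}\|T^ju-u\|\le\eps.
\end{equation}
Otherwise there are $u_n\in\overline B(0,R)$ whose trajectories have all steps of length at most $1/n$ and leave $\overline B(u_n,\eps)$. Let $v_n$ be the first iterate of $u_n$ outside this ball. Then $\eps<\|u_n-v_n\|\le\eps+1/n$. By (T5) there are two distinct points of $\cK$ at distance at most $\eps<\kappa$, which is impossible.

\emph{Step 2. For $u\in\cB$ the limit $\omega(u):=\lim_nT^nu$ exists.} By Lemma \ref{Lem:basin}(iii) and (T4), the steps tend to $0$ and some ball $\overline B(0,R)$ contains infinitely many iterates. Given $\eps\in(0,\kappa)$, apply \eqref{eq:trap} to a sufficiently late one of them. All later iterates lie within $\eps$ of it, so $(T^nu)$ is a Cauchy sequence. Its limit lies in $\cK\cap\cB$, and in particular $\omega(u)\ne0$.

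\emph{Step 3. The map $\omega$ is locally constant on each set $\cB_b:=\{u\in\cB:\tJ(\omega(u))=b\}$.} Let $u\in\cB_b$, and take $\delta$ from Step 1 for $R=\|\omega(u)\|+\kappa$ and $\eps=\kappa/2$. Fix $n$ such that
$$
\|T^nv-\omega(u)\|<\kappa/2,\qquad \tJ(T^nv)<b+\delta^2/2
$$
hold for $v=u$. By continuity they hold for all $v$ near $u$. If such a $v$ belongs to $\cB_b$, then $\tJ$ never drops below $b$ along its trajectory. By (T1), all steps after $T^nv$ have length at most $\delta$. Hence \eqref{eq:trap} gives $\|\omega(v)-T^nv\|\le\kappa/2$. Thus $\|\omega(v)-\omega(u)\|<\kappa$, that is, $\omega(v)=\omega(u)$.

\emph{Step 4.} Suppose that $\tJ\circ\omega$ takes only the values $b_1,\dots,b_\ell$. Note that $\cA$ and $\cB$ are symmetric and $\omega$ is odd. Let $\cK_+$ contain exactly one point of each pair $\{u,-u\}\subset\cK\setminus\{0\}$, and put
$$
P_i:=\{u\in\cB_{b_i}:\ \omega(u)\in\cK_+\},\qquad f_i(u):=\dist(u,-P_i)-\dist(u,P_i).
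$$
Then $\cB_{b_i}=P_i\cup(-P_i)$, and $f_i:Y\to\R$ is continuous and odd. By Step 3, $f_i>0$ on $P_i$. Therefore $f:=(f_1,\dots,f_\ell)$ has no zero on $\cB$.

By (T3) and Lemma \ref{Lem:basin}, the set $U:=\cA\cap\cQ_{\ell+1}$ is a bounded, symmetric, open neighbourhood of $0$ in $\cQ_{\ell+1}$. Its boundary in that space lies in $\cB$. The Borsuk--Ulam theorem \cite[Theorem D.17]{Willem} states that every odd continuous map from the boundary of such a set into $\R^\ell$ has a zero. This is a contradiction.
\end{proof}

\section{Variational setting and construction of $\cQ_k$}\label{sec:setting}

Integrals are over $\R^N$ unless indicated otherwise, and $|\cdot|_q$ is the $L^q$-norm. Let $L:=-\Delta+V$. By (V), the scalar product $\langle u,v\rangle:=\int|L|^{1/2}u\,|L|^{1/2}v\,dx$ defines an equivalent norm $\|\cdot\|$ on $X$. The spaces $X^+$ and $X^-$ are orthogonal, and $X^-=\{0\}$ is allowed. Translations by $\Z^N$ are isometries which preserve $X^\pm$ and $\cJ$. We have
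$$
\cJ(w)=\frac12\|w^+\|^2-\cI(w),\qquad \cI(w):=\frac12\|w^-\|^2+\int G(x,w)\,dx.
$$
By (G1) and (G2), for each $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{eq:growth}
|g(x,s)|\le\eps|s|+C_\eps|s|^{p-1},\qquad |G(x,s)|\le\eps s^2+C_\eps|s|^p.
\end{equation}
As usual, it follows that $\cI,\cJ\in\cC^1(X,\R)$ and, by Rellich's theorem, that $\nabla\cJ$ is weakly sequentially continuous.

Put $W(x,s):=g(x,s)/s$ for $s\neq0$ and $W(x,0):=0$. By (G1) and (G4), $W$ is nonnegative, and on each half-line it is nondecreasing in $|s|$. So $g(x,\cdot)$ is nondecreasing, $G(x,\cdot)$ is convex and nonnegative, and
\begin{equation}\label{eq:convex}
\cI(z)\ge\cI(w)+\langle\nabla\cI(w),z-w\rangle+\tfrac12\|z^--w^-\|^2\quad\text{for } w,z\in X.
\end{equation}
For $u\in X^+$, the functional $\cI$ is thus continuous, strictly convex and coercive on $u+X^-$. Its unique minimizer $m(u)$ is the only point of $u+X^-$ at which $\nabla\cI$ lies in $X^+$. In other words, it is the only point of $\cM\cap(u+X^-)$. On $Y:=X^+$ we define
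$$
\tJ(u):=\cJ(m(u)),\qquad Tu:=\nabla\cI(m(u))\in X^+.
$$
Then $m(0)=0$ and
\begin{equation}\label{eq:T}
\nabla\cJ(m(u))=u-Tu,\qquad \langle Tu,\vp\rangle=\int g(x,m(u))\vp\,dx\quad\text{for }\vp\in X^+.
\end{equation}
Hence $m$ maps $\cK$ bijectively onto the set of solutions of \eqref{eq}, and it commutes with translations.

\begin{Lem}\label{Lem:T}
The maps $m$, $T$ and $\tJ$ are continuous, $m$ is bounded on bounded sets, and (T1), (T2) hold.
\end{Lem}

\begin{proof}
Let $u_n\to u$ and $w_n:=u_n+m(u)^-$, so that $w_n\to m(u)$. Since $\cI(m(u_n))\le\cI(w_n)$ and $m(u_n)-w_n\in X^-$, \eqref{eq:convex} gives
$$
\|m(u_n)-w_n\|\le2\|(\nabla\cI(w_n))^-\|\to0.
$$
So $m$, $T$ and $\tJ$ are continuous. Next,
$$
\tfrac12\|m(u)^-\|^2\le\cI(m(u))\le\cI(u)\le C(\|u\|^2+\|u\|^p).
$$
Thus $m$ is bounded on bounded sets, and $\|m(u)\|=O(\|u\|)$ as $u\to0$. By \eqref{eq:growth} and \eqref{eq:T} we get $\|Tu\|=o(\|u\|)$, which implies (T2). Finally, \eqref{eq:convex} with $w=m(u)$ and $z=m(Tu)$ yields
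$$
\tJ(Tu)-\tJ(u)\le\tfrac12\|Tu\|^2-\tfrac12\|u\|^2-\langle Tu,Tu-u\rangle=-\tfrac12\|Tu-u\|^2.\qedhere
$$
\end{proof}

\begin{Lem}\label{Lem:Q}
(T3) holds.
\end{Lem}

\begin{proof}
Fix a bounded set $D\subset K$ of positive measure, and $\chi\in\cC_0^\infty(\R^N)$ with $\chi=1$ on $D$. For $h\in L^2(D)$ define $z_h\in X$ by
$$
\langle z_h,w\rangle=\int_Dhw\,dx\quad\text{for all }w\in X.
$$
The linear map $h\mapsto z_h$ is injective, so its range contains an infinite orthonormal sequence $(z_n)$. Since $L$ is bounded below, it is bounded on its negative spectral subspace. Hence $(z_n^-)$ is bounded in $H^2(\R^N)$, and $(\chi z_n^-)$ is relatively compact in $X$. As $z_n\weakto0$, we obtain
$$
\|z_n^-\|^2=\langle z_n,z_n^-\rangle=\langle z_n,\chi z_n^-\rangle\to0.
$$
Let $E$ be the span of $k$ of the $z_n$, chosen so that their $\|z_n^-\|^2$ add up to at most $1/4$. Then $\|z^-\|^2\le\frac14\|z\|^2$ for $z\in E$, so $\cQ_k:=\{z^+:z\in E\}$ has dimension $k$.

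By (G3), for each $\lambda>0$ there is $C_\lambda$ such that $G(x,s)\ge\lambda s^2-C_\lambda$ for $x\in D$ and $s\in\R$. Let $z=z_h\in E$ and $w=m(z^+)=z^++v$. Using $G\geq0$ and $\lambda w^2\ge hw-h^2/(4\lambda)$ on $D$, we find
\begin{align*}
\tJ(z^+)&\le\tfrac12\|z^+\|^2-\tfrac12\|v\|^2-\langle z,z^++v\rangle+\frac{|h|_2^2}{4\lambda}+C_\lambda|D|\\
&\le-\tfrac12\|z^+\|^2+\tfrac12\|z^-\|^2+\frac{|h|_2^2}{4\lambda}+C_\lambda|D|
\le-\tfrac14\|z\|^2+\frac{|h|_2^2}{4\lambda}+C_\lambda|D|.
\end{align*}
Since $E$ is finite dimensional, $|h|_2\le C\|z_h\|$ on $E$. A large $\lambda$ now gives $\tJ(z^+)\le-\frac18\|z\|^2+C_\lambda|D|$.
\end{proof}

\section{Boundedness of Cerami sequences}\label{sec:bounded}

We use two classical facts.
\begin{itemize}
\item \emph{Lions' lemma} \cite[Lemma 1.21]{Willem}. If $(v_n)$ is bounded in $X$ and $|v_n|_p\not\to0$, then along a subsequence $v_n(\cdot+y_n)\weakto v\ne0$ for some $y_n\in\Z^N$.
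\item \emph{Thomas' theorem} \cite{Thomas}, see \cite[Section 6]{Kuchment}. If $U\in L^\infty(\R^N)$ is real and $\Z^N$-periodic, then $-\Delta+U$ has no eigenvalues in $L^2(\R^N)$.
\end{itemize}
Put
$$
H(x,s):=\tfrac12g(x,s)s-G(x,s),\qquad \cH(w):=\int H(x,w)\,dx=\cJ(w)-\tfrac12\cJ'(w)(w).
$$
If $s\sigma\ge0$, the monotonicity of $W$ gives
$$
G(x,\sigma)-G(x,s)=\int_s^\sigma W(x,\tau)\tau\,d\tau\ge\tfrac12W(x,s)(\sigma^2-s^2),
$$
that is,
\begin{equation}\label{eq:Young}
\tfrac12W(x,s)\sigma^2\le H(x,s)+G(x,\sigma).
\end{equation}
The choice $\sigma=0$ shows that $H\ge0$. Now take $|\sigma|=H(x,s)^{1/p}$, or let $\sigma\to0$ if $H(x,s)=0$, and use \eqref{eq:growth}. For every $\eps>0$ we obtain, with a new constant $C_\eps$,
\begin{equation}\label{eq:WH}
0\le W(x,s)\le\eps+C_\eps H(x,s)^{1-2/p}.
\end{equation}
By the H\"older and Sobolev inequalities with a small $\eps$, there is therefore $C>0$ such that
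\begin{equation}\label{eq:key}
\int W(x,w)\,|v|\,|v^+-v^-|\,dx\le\tfrac12\|v\|^2+C\,\cH(w)^{1-2/p}\,|v|_p\|v\|\quad\text{for }v,w\in X.
\end{equation}

\begin{Lem}\label{Lem:bounded}
If $(\cH(w_n))$ and $(\nabla\cJ(w_n))$ are bounded, then $(w_n)$ is bounded. In particular, (T4) holds.
\end{Lem}

\begin{proof}
Suppose that $\|w_n\|\to\infty$ along a subsequence. Put $v_n:=w_n/\|w_n\|$ and $W_n:=W(\cdot,w_n)$. Then
\begin{equation}\label{eq:lin}
\langle v_n^+-v_n^-,\vp\rangle=\int W_nv_n\vp\,dx+o(1)\|\vp\|\quad\text{uniformly in }\vp\in X.
\end{equation}
Taking $\vp=v_n^+-v_n^-$ and using \eqref{eq:key}, we get $1\le\frac12+C|v_n|_p+o(1)$. By Lions' lemma, after translating $w_n$ and passing to a subsequence, $v_n\to v\ne0$ weakly in $X$, in $L^p_\loc$ and a.e.

By \eqref{eq:WH}, $(W_n)$ is bounded in $L_\loc^{p/(p-2)}$. On $\{v\ne0\}$ we have $|w_n|\to\infty$ a.e. Since $W\ge2G/s^2$, (G3) gives $W_n\to\infty$ a.e.\ on $K\cap\{v\ne0\}$. By Fatou's lemma this set is null, so $v=0$ a.e.\ on $K$.

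Extend $\Theta$ by $0$ on $K$. Outside $K$ we have $0\le W_n\le\Theta$ by (G4) and (G5). Hence $|W_nv|\le\Theta|v|$ and $W_nv\to\Theta v$ a.e.\ in $\R^N$. For $\vp\in\cC_0^\infty(\R^N)$, H\"older's inequality and dominated convergence give
$$
\int W_nv_n\vp\,dx=\int W_n(v_n-v)\vp\,dx+\int W_nv\vp\,dx\to\int\Theta v\vp\,dx.
$$
By \eqref{eq:lin}, $-\Delta v+(V-\Theta)v=0$ in the whole of $\R^N$. Then $v\in H^2(\R^N)$ is an eigenfunction, contrary to Thomas' theorem.

If $(u_n)$ is a Cerami sequence, then \eqref{eq:T} shows that $\nabla\cJ(m(u_n))\to0$ and
\begin{equation}\label{eq:HJ}
\cH(m(u_n))=\tJ(u_n)-\tfrac12\langle u_n-Tu_n,u_n\rangle=\tJ(u_n)+o(1).
\end{equation}
So $(m(u_n))$ is bounded, and hence so is $(u_n)$.
\end{proof}

\section{Proof of Theorem \ref{Th:Existence} and Theorem \ref{Th:Multi}}\label{sec:proofs}

\begin{Lem}\label{Lem:T5}
(T5) holds.
\end{Lem}

\begin{proof}
Let $(u_n)$, $(v_n)$ be as in (T5), and put $\xi_n:=u_n-v_n$. The sequences $(m(u_n))$ and $(m(v_n))$ are bounded. By \eqref{eq:T} and \eqref{eq:growth}, for every $\eps>0$,
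$$
\|\xi_n\|^2=\int\big(g(x,m(u_n))-g(x,m(v_n))\big)\xi_n\,dx+o(1)\le C\big(\eps+C_\eps|\xi_n|_p\big)+o(1),
$$
with $C$ independent of $\eps$. Hence $|\xi_n|_p\not\to0$. By Lions' lemma we may pass to a subsequence and translate $u_n$ and $v_n$ by the same $y_n\in\Z^N$, so that $\xi_n\weakto\xi\ne0$. We may also assume that $(m(u_n))$ and $(m(v_n))$ converge weakly and a.e.

Since $\nabla\cJ$ is weakly sequentially continuous, both limits are critical points. They are thus of the form $m(u)$ and $m(v)$ with $u,v\in\cK$. Taking components in $X^+$, we get $u_n\weakto u$ and $v_n\weakto v$. So $u-v=\xi\ne0$ and $\|u-v\|\le\liminf\|\xi_n\|$, and $v=0$ if all $v_n$ vanish. Finally, \eqref{eq:HJ} holds for $(u_n)$, and Fatou's lemma gives
$$
\tJ(u)=\cH(m(u))\le\liminf_{n\to\infty}\cH(m(u_n))=\liminf_{n\to\infty}\tJ(u_n).\qedhere
$$
\end{proof}

All hypotheses (T1)--(T5) are now verified.

\begin{proof}[Proof of Theorem \ref{Th:Existence}]
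Theorem \ref{Th:abs1} gives $u_0\in\cK\setminus\{0\}$ with $\tJ(u_0)\le c$. Then $u:=m(u_0)$ is a solution, $u\in\cN$ and $\cJ(u)\le c$.

For any $w\in\cN$ we have $\cH(w)=\cJ(w)$ and $\cJ'(w)(w^+-w^-)=0$. By \eqref{eq:key},
$$
\|w\|^2=\int W(x,w)\,w\,(w^+-w^-)\,dx\le\Big(\frac12+C\cJ(w)^{1-2/p}\Big)\|w\|^2,
$$
so $\inf_\cN\cJ>0$.

Let $\gamma$ be a path as in \eqref{cm}. Then $\cJ(\gamma(t))=\tJ(\gamma(t)^+)$. The path $\gamma^+$ starts at $0\in\cA$ and, by Lemma \ref{Lem:basin}(ii), ends outside $\overline\cA$. So it meets $\cB$, and $c\le c_\cM$. The inequality $c\le c_\cP$ is Proposition \ref{Prop:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Multi}]
Now $\cI$ is even, so $m$ and $T$ are odd and $\tJ$ is even. Suppose that the solutions form finitely many orbits. Then so does $\cK$, and $\tJ(\cK)$ is finite. For $u,v\in X$ we have
$$
\|u(\cdot+y)-v\|^2\to\|u\|^2+\|v\|^2\quad\text{as }|y|\to\infty,\ y\in\Z^N.
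$$
Hence the nonzero distances between points of two given orbits, equal or not, are bounded away from $0$. Thus $\kappa>0$, which contradicts Theorem \ref{Th:abs2}. So there are infinitely many orbits of solutions, and each pair $\pm u$ accounts for at most two of them.
\end{proof}

\appendix

\section{The linking level and the ground state level}\label{sec:app}

For a unit vector $e\in X^+$ and $R>0$ let
$$
M:=\{se+v:\ s\ge0,\ v\in X^-,\ \|se+v\|\le R\},
$$
and let $\partial M$ be its boundary in $\R e\oplus X^-$. Call $M$ \emph{admissible} if $\cJ\le0$ on $\partial M$. The linking level of \cite{BM} comes from \cite{Me}, and as there we use the topology $\cT$ of \cite{KS}. This is a Hausdorff vector topology, weaker than the norm topology. On bounded sets it is the product of the norm topology of $X^+$ and the weak topology of $X^-$. Let $\Gamma(M)$ consist of the $\cT$-continuous maps $h:M\times[0,1]\to X$ such that
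\begin{itemize}
\item $h(w,0)=w$ and $\cJ(h(w,t))\le\max\{\cJ(w),-1\}$;
\item each point of $M\times[0,1]$ has a $\cT$-neighbourhood on which $w-h(w,t)$ stays in a finite-dimensional subspace.
\end{itemize}
We set
\begin{equation}\label{cp}
c_\cP:=\inf_{M\text{ admissible}}\ \inf_{h\in\Gamma(M)}\ \sup_{w\in M}\cJ(h(w,1)).
\end{equation}

\begin{Prop}\label{Prop:link}
$c\le c_\cP$.
\end{Prop}

\begin{proof}
Let $M$ be admissible and $h\in\Gamma(M)$. Since $M\times[0,1]$ is $\cT$-compact, $w-h(w,t)$ takes all its values in one finite-dimensional subspace. It is therefore norm continuous and has compact range.

Choose $0<\rho<\min\{r,R\}$ such that $\cJ(u)>0$ for $u\in X^+$ with $\|u\|=\rho$. Put $d(u):=\dist(u,\cA)-\dist(u,X^+\setminus\cA)$, which vanishes exactly on $\cB$. For $\lambda,\mu\in[0,1]$ define $F_{\lambda,\mu}:X\to\R e\oplus X^-$ by
$$
F_{\lambda,\mu}(w):=w^--\mu\,m(w^+)^-+\big(\lambda d(w^+)+(1-\lambda)(\|w^+\|-\rho)\big)e.
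$$
Suppose that $F_{\lambda,\mu}(w)=0$, and write $u=w^+$.
\begin{itemize}
\item If $\lambda=0$, then $\|u\|=\rho$ and $w=(1-\mu)u+\mu\,m(u)$. By concavity of $\cJ$ on $u+X^-$, we have $\cJ(w)\ge\cJ(u)>0$.
\item If $\mu=1$, then $w=m(u)$. Moreover $u\in\overline\cA\setminus\{0\}$, because the coefficient of $e$ is negative at $0$ and positive outside $\overline\cA$. Again $\cJ(w)>0$: this follows from Lemma \ref{Lem:basin}(ii) if $Tu\ne u$, and from $w\in\cN$ if $Tu=u$.
\end{itemize}
Consequently the three consecutive homotopies $F_{0,\mu}$, $F_{\lambda,1}$ and $F_{1,1}(h(\cdot,t))$ have no zeros on $\partial M$. On $M$ they are compact perturbations of the identity of $\R e\oplus X^-$, since $w^+$ and $w-h(w,t)$ range over compact sets. They start at $F_{0,0}(w)=w-\rho e$, which has Leray--Schauder degree $1$ on the interior of $M$. Hence $F_{1,1}(h(w,1))=0$ for some $w\in M$. This means that $h(w,1)\in m(\cB)$, so $\cJ(h(w,1))\ge c$.
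\end{proof}

\begin{Prop}\label{Prop:ground}
$c\le\inf_\cN\cJ$. Hence the solution found in Theorem \ref{Th:Existence} minimizes $\cJ$ on $\cN$.
\end{Prop}

\begin{proof}
We first derive a form of the inequality of \cite[Lemma 2.2]{SW}. Let $u\in X^+$, $t\ge0$, $w:=m(u)$, and write $z:=m(tu)=tw+v$ with $v\in X^-$. Pointwise,
$$
G(x,z)+H(x,w)\ge\tfrac12W(x,w)(z^2-v^2).
$$
Where $wz\ge0$ this follows from \eqref{eq:Young}, and elsewhere $z^2-v^2=2twz-t^2w^2\le0$. Integrating, and using $z^2-v^2=t^2w^2+2twv$ and $\cJ'(w)(v)=0$, we get
\begin{equation}\label{eq:ray}
\tJ(tu)\le\frac{t^2}2\cJ'(w)(w)+\cH(w)=t^2\tJ(u)+(1-t^2)\cH(m(u)).
\end{equation}

Now let $w=m(u)\in\cN$. Then $\cH(w)=\cJ(w)$, so $\tJ(tu)\le\cJ(w)$ for all $t\ge0$. It suffices to show that the ray $\{tu:t\ge0\}$ meets $\cB$. If not, it lies in $\cA$, and Lemma \ref{Lem:basin}(ii) gives $\|\nabla\cJ(m(nu))\|^2\le2\cJ(w)$ for all $n$. Applying \eqref{eq:ray} to $nu$ with $t=\sqrt2$, we also get
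$$
\cH(m(nu))\le2\tJ(nu)-\tJ(\sqrt2\,nu)\le2\cJ(w).
$$
Since $\|m(nu)\|\ge n\|u\|\to\infty$, this contradicts Lemma \ref{Lem:bounded}.
\end{proof}

\end{document}
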